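# Optimal-rate generalized cross-validation for ridge ensembles with arbitrary sketches

Claude

*Autonomous unpublished manuscript*

**Abstract.** Patil and LeJeune proved that generalized cross-validation (GCV) is consistent for ensembles of ridge regressions with asymptotically free sketches. We remove freeness and prove a finite-sample bound of order $N^{-1/2}$, where $N$ is the number of effective residual degrees of freedom. The constant does not depend on the dimension, covariance, sketches, nonnegative penalties or ensemble size. Four moments suffice, and no regression model is assumed. The bound holds to within a polylogarithmic distance of the interpolation threshold, and no risk estimator has a better worst-case rate. We also give a formula for the squared risk with the same accuracy.

## 1. Previous results and what is new

Patil and LeJeune [PL] proved almost sure consistency of GCV for an average of $K$ sketched ridge regressions, for all pseudo-Lipschitz losses. They assume proportional dimensions, a bounded covariance spectrum, i.i.d. coordinates with $4+\delta$ moments, and asymptotically free sketches. For CountSketch and randomized cosine transforms they check freeness only numerically. They give no rate.

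The strongest quantitative results I know are the following.

- Misiakiewicz and Saeed [MS], building on Cheng and Montanari [CM], treat one ridge regression in any dimension. For features with Hanson–Wright type tails and independent noise, their relative error is $\tilde O(n^{-1/2})$ times an inverse sixth power of the regularization.
- Stark and Dörnemann [SD] obtain GCV error $O_P(n^{-1/2})$ under four moments. They treat one ridge regression in a linear model with independent coordinates, $p\asymp n$, bounded covariance, and penalties in a compact subset of $(0,\infty)$.
- Bellec et al. [B+] obtain $n^{-1/2}$ rates for a corrected GCV for ensembles, with Gaussian features, a linear model and squared loss.

Asymptotic results for one misspecified ridge regression are in [PRT, Sh]. Limiting risks of feature-subset ensembles are in [AK, RP, CJZ].

Theorem 1 below covers arbitrary sketches, covariances, responses and nonnegative penalties, and nonsmooth losses. It also identifies what the estimator of [PL] estimates when freeness fails. Even for one unsketched ridge regression, the dimension-free relative rate $N^{-1/2}$ appears to be new. Theorem 2 shows that it is optimal. Corollary 5 recovers the consistency theorems of [PL], including negative penalties.

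I do not recover the separate bias and variance estimates of [CM] or the spherical-kernel results of [MS]. My bound that is uniform in the penalty loses logarithms that [SD] avoid in their setting. Negative penalties are treated only asymptotically.

## 2. Results

Write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the operator norm and $\|\cdot\|_r$ for the $L^r$ norm.

**Data.** The pairs $(x_i,y_i)$, $i\le n$, are i.i.d., with $x=\Sigma^{1/2}z\in\mathbb R^p$ and $Ezz^\top=I$. Fix $r\ge2$ and $\kappa\ge1$. Assume $y\in L^{2r}$ and:

- **(A1)** $\|z^\top Az-\operatorname{tr}A\|_r\le\kappa\|A\|_F$ for all matrices $A$.
- **(A2)** $P(z^\top Az\le \operatorname{tr}A/\kappa)\le\kappa\exp(-\operatorname{tr}A/(\kappa\|A\|))$ for all nonzero $A\succeq0$.

Both follow directly from the Hanson–Wright inequality when it holds. They also allow heavy tails (Proposition 3). Put $\beta=E[zy]$ and $\varepsilon=y-z^\top\beta$.

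**Estimators.** Member $k\le K$ has a sketch $S_k\in\mathbb R^{p\times q_k}$ and a penalty $\lambda_k\ge0$. Sketches are deterministic. If they are random and independent of the data, condition on them. Let $Z$ have rows $z_i^\top$, and put $\Gamma_k=\Sigma^{1/2}S_kS_k^\top\Sigma^{1/2}$. Sketched ridge regression predicts $z^\top b_k$, where
$$b_k=\Gamma_kZ^\top(Z\Gamma_kZ^\top+n\lambda_k)^{-1}\mathbf y .$$
Let $H_k$ be its smoothing matrix, so $Zb_k=H_k\mathbf y$, and let $G_k=1-\operatorname{tr}H_k/n$. The ensemble is $\sum_kw_kb_k$, with fixed real weights summing to $1$. Its member-wise and pooled GCV residuals are
$$\hat e=\sum_kw_k\hat e_k,\qquad \hat e_k=\frac{(I-H_k)\mathbf y}{G_k},\qquad \hat e^{\rm pool}=\frac{\sum_kw_k(I-H_k)\mathbf y}{\sum_kw_kG_k}.$$
The pooled version is that of [PL]. For squared loss, the member-wise normalization appears in [B+].

**Losses.** The loss $\ell(y,e)$ depends on the response and the residual. For some $a(y)\ge0$ in $L^{2r}$, assume
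$$|\ell(y,0)|\le a(y)^2,\qquad |\ell(y,e)-\ell(y,e')|\le(a(y)+|e|+|e'|)\,|e-e'|.$$
Squared loss has $a=0$. Every pseudo-Lipschitz loss of order two qualifies with $a=1+4|y|$, after scaling and subtracting a constant. With $(z,y)$ a fresh test point, put
$$\mathcal T(b)=E\,\ell(y,y-z^\top b),\qquad T(w)=\mathcal T\Big(\sum_k w_kb_k\Big),\qquad \hat T(w)=\frac1n\sum_i\ell(y_i,\hat e_i).$$
Define $\hat T^{\rm pool}$ likewise. For squared loss write $R$ and $\hat R$.

**Deterministic quantities.** Let $s_k>0$ solve $\Psi_k(s_k)=n$, where $\Psi_k(u)=n\lambda_k/u+\operatorname{tr}\Gamma_k(\Gamma_k+u)^{-1}$. Put
$$F_k=\Gamma_k(\Gamma_k+s_k)^{-1},\qquad \mu_k=\frac{\lambda_k}{s_k}=1-\frac{\operatorname{tr}F_k}n,\qquad N=\min_k\,(n-\operatorname{tr}F_k^2),$$
$$R_*(w)=\sum_{k,l}w_kw_l\,\frac{E\varepsilon^2+\beta^\top(I-F_k)(I-F_l)\beta}{1-\operatorname{tr}(F_kF_l)/n}.$$
With $\sigma=\|\varepsilon\|_{2r}+\|a(y)\|_{2r}$, define the scales
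$$\Lambda_k=\sqrt{n/N}\,\big(\sigma+|(I-F_k)\beta|\big),\qquad \Lambda(w)=\sum_k|w_k|\Lambda_k .$$
For nonnegative weights put $w'_k=w_k\mu_k/\sum_lw_l\mu_l$.

If some penalties vanish, every quantity means its limit when all $\lambda_k$ are replaced by $\lambda_k+\epsilon$ and $\epsilon\downarrow0$. These limits exist when $N>0$. For least squares on $q<n$ linearly independent features, $N=n-q$. In general, for positive penalties, the definitions give
$$n-\operatorname{tr}F_k^2\ge\max\Big\{n-\operatorname{rank}\Gamma_k,\ n\mu_k,\ \frac{ns_k}{s_k+\|\Gamma_k\|}\Big\},\qquad \mu_k\ge\frac{\lambda_k}{\lambda_k+\operatorname{tr}\Gamma_k/n}.\tag{1}$$
Finally, let $L=\log(2nK)$, $\gamma_2=1$, and $\gamma_r=\log n$ for $r>2$.

**Theorem 1.** For each $D\ge1$ there is $C=C(r,\kappa,D)$ with the following property. If $N\ge CL^4$, then for every $t>0$, each of these bounds holds with probability at least $1-t^{-r}-(nK)^{-D}$:

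(a) $|R(w)-R_*(w)|\le Ct\,\Lambda(w)^2/\sqrt N$.

(b) $|\hat T(w)-T(w)|\le Ct\gamma_r\,\Lambda(w)^2/\sqrt N$.

(c) For nonnegative weights, $|\hat T^{\rm pool}(w)-T(w')|\le Ct\gamma_r\,\Lambda(w')^2/\sqrt N$.

Take $K=1$, $r=2$, squared loss and $\|\varepsilon\|_4\le\kappa\|\varepsilon\|_2$. Then $\Lambda^2\le2\kappa^2R_*$, so both $\hat R/R$ and $R/R_*$ equal $1+O_P(N^{-1/2})$. This holds even when the risk vanishes or diverges.

Part (c) says that pooled GCV estimates the risk of a *reweighted* ensemble. For example, average the zero predictor with least squares on $n/2$ features, on pure noise of variance one. The risk tends to $5/4$, while pooled GCV tends to $10/9$.

**Theorem 2 (optimality).** Let $1\le N<n$, $p=n-N$, $\Sigma=S=I$ and $\lambda=0$. For every estimator $\tilde R$ there is a linear model with standard Gaussian design and Gaussian noise in which
$$P\big(|\tilde R/R-1|\ge1/(6\sqrt N)\big)\ge1/3 .$$

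**Proposition 3.** If $z$ has independent centered coordinates, then (A1) and (A2) hold with $\kappa$ depending only on $r$ and $\max_j\|z_j\|_{2r}$.

**Corollary 4 (practical sketches).** Take equal weights, a common penalty $\lambda\ge0$, and identically distributed sketches. Suppose each sketch is a function of $m$ independent variables, and changing one variable changes $SS^\top$ by a matrix of rank at most two. With probability at least $1-2Ke^{-t^2/2}$, either $N<4t\sqrt m$ or
$$\max_k|w_k'/w_k-1|\le Ct\sqrt m/N .$$
This applies with $m\le2p$ to i.i.d. sketches, CountSketch, feature subsampling, and subsampled randomized Hadamard and cosine transforms. For these sketches, if $K$ is fixed, $p=O(n)$ and $N\asymp n$, then $\hat T^{\rm pool}(w)-T(w)=O_P(\Lambda^2n^{-1/2})$.

**Corollary 5 (the setting of [PL]).** Let $n\to\infty$ with $r>2$, $\kappa$, $K$ and a pseudo-Lipschitz loss fixed. Suppose $p/n$, $\|\Gamma_k\|$ and $\|y\|_{2r}$ stay bounded. Use equal weights and a fixed common penalty $\lambda\in\mathbb R$. If $\lambda\le0$, assume as in [PL] that the smallest nonzero eigenvalue of each $Z\Gamma_kZ^\top/n$ almost surely has lower limit greater than $-\lambda$.

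Then $\hat T-T\to0$ almost surely. The same holds for $\hat T^{\rm pool}$ if $G_k-G_l\to0$ almost surely at every positive penalty.

For free sketches the last condition follows from [PL, Theorem 1]. No other consequence of freeness is needed.

**Corollary 6 (tuning).** Use squared loss and a common penalty in $[\lambda_-,\lambda_+]\subset(0,\infty)$, with $N(\lambda_-)\ge CL^4$. With probability at least $1-CL\log(2\lambda_+/\lambda_-)\,(t^{-r}+(nK)^{-D})$,
$$|\hat R-R|\le Ct\gamma_r(\log L)\,\Lambda^2/\sqrt N\quad\text{simultaneously for all }\lambda\in[\lambda_-,\lambda_+].$$

## 3. Resolvent estimates

**Conventions.** Constants $c,C$ depend only on $r,\kappa,D$. "Whp" means with probability at least $1-(nK)^{-D_1}$, for a sufficiently large $D_1=D_1(r,D)$. We use union bounds over polynomially many such events. Since $n\ge N\ge CL^4$, both $n$ and $N$ are large.

Tail bounds pass to pointwise limits by Fatou's lemma. We may therefore assume $\lambda_k>0$ and $\Gamma_k\succ0$.

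By (A1), $\|Az\|_{2r}\le C\|A\|_F$ for every matrix or row vector $A$. For martingale differences, Burkholder's inequality gives
$$\Big\|\sum_j\eta_j\Big\|_r\le C\Big(\sum_j\|\eta_j\|_r^2\Big)^{1/2}.\tag{2}$$

Fix a member and drop its index. Since $n-\operatorname{tr}F^2=n\mu+\operatorname{tr}F(I-F)$, termwise comparison gives
$$|\Psi(u)-n|\ge N\,|u-s|/\max(u,s).\tag{3}$$
For $J\subset[n]$ define
$$B_J=\Big(ns\Gamma^{-1}+\mu^{-1}\sum_{i\in J}z_iz_i^\top\Big)^{-1},\qquad b_J=\mu^{-1}B_J\sum_{i\in J}z_iy_i .$$
Thus $b_{[n]}=b$. Write $B_m=B_{[m]}$ and
$$P_m=\big(B_m^{-1}+(n-m)I\big)^{-1}.$$
This runs from $P_0=F/n$ to $P_n=B_n$. Such interpolations are due to [CM] and are related to the barrier method of [SV]. The point here is to rescale the errors so that they do not amplify near the interpolation threshold.

A *clock* is a sequence $d_m=d_0-m$, $0\le m\le M$, with $d_M\ge cN$ and $d_0\le2n$. It satisfies
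$$\sum d_m^{-1}\le CL,\qquad \sum d_m^{-3/2}\le CN^{-1/2},\qquad \sum d_m^{-2}\le C/N .$$

**Lemma 7.** Let $U_0=0$ and $A\ge1$. Suppose that before a stopping time $\vartheta\le M$,
$$U_{m+1}=\alpha_mU_m+O(A/d_m)+\eta_{m+1},\qquad 0\le\alpha_m\le1+CN/d_m^2 .$$
Here $\eta_{m+1}$ is a martingale difference bounded by $C$, with conditional variance at most $C/d_m$. Then whp $\max_{m\le\vartheta}|U_m|\le CAL$.

*Proof.* Divide $U_m$ by the deterministic product $\prod_{j<m}(1+CN/d_j^2)\in[1,C]$. This reduces to $\alpha_m\le1$. In the solved recursion, the coefficients of the $\eta_j$ are then monotone in $j$ and lie in $[0,1]$. Summation by parts gives
$$|U_m|\le CAL+2\max_{j\le\vartheta}|\eta_1+\dots+\eta_j|.$$
By Freedman's inequality, the maximum exceeds $t$ with probability at most $2e^{-ct^2/(L+t)}$. ∎

**Lemma 8.** Let $d\ge cN$, $\mu>0$, $0\prec P\preceq (C/d)I$ and $\phi=\mu+\operatorname{tr}P\in[3/4,5/4]$. Put
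$$Q=(P^{-1}-I)^{-1},\qquad W=\mu+z^\top Qz,$$
$$\Delta=(Q^{-1}+zz^\top/\mu)^{-1}-P=PQ-Qzz^\top Q/W .$$
Each of the following variables is bounded by $C$ and has variance at most $C/d$:

(i) $d\operatorname{tr}(A\Delta)$, where $\|A\|\le C$. Its mean is $d\operatorname{tr}(AP^2)(1-1/\phi)+O(1/d)$.

(ii) $d^2\operatorname{tr}(\Delta_1\Delta_2)$, for two such pairs $(\mu_j,P_j)$ and the same $z$. Its mean is $(d\operatorname{tr}P_1P_2)^2/(\phi_1\phi_2)+O(1/d)$.

*Proof.* We have $Q-P=PQ$, and $\|Q\|$, $\|Q\|_F^2$ and $\operatorname{tr}PQ$ are $O(1/d)$. Also
$$|Qz|^2\le\|Q\|\,W.\tag{4}$$
The random part of (i) is $-f(Y)$, where $Y=(d\,z^\top QAQz,\,W)$ and $f(Y)=Y_1/Y_2$. By (4), variable (ii) equals $f(Y)+O(1/d)$, where now $Y=(d\,z^\top Q_1Q_2z,\,W_1,\,W_2)$ and $f(Y)=Y_1^2/(Y_2Y_3)$.

In both cases $|f(Y)|\le C$ by (4), and $E|Y-EY|^2\le C/d$ by (A1). Moreover, $f$ has two bounded derivatives on the ball of radius $1/4$ about $EY$. Use Taylor's formula inside this ball and boundedness outside it:
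$$|f(Y)-f(EY)|\le C|Y-EY|,$$
$$|f(Y)-f(EY)-\nabla f(EY)^\top(Y-EY)|\le C|Y-EY|^2 .$$
So the variance is $O(1/d)$ and the mean is $f(EY)+O(1/d)$. Replacing $Q$ by $P$ in the resulting traces costs $O(1/d)$. ∎

**Lemma 9.** Let $P_0$ be deterministic with $\mu+\operatorname{tr}P_0=1$, and let $P_{m+1}^{-1}=P_m^{-1}-I+z_{m+1}z_{m+1}^\top/\mu$. Suppose that whp $0\prec P_m\preceq(d_m^{-1}+Nd_m^{-2})I$ along a clock. Then whp $|\mu+\operatorname{tr}P_m-1|\le CL/d_m$ for all $m\le M$.

*Proof.* Let $\phi_m=\mu+\operatorname{tr}P_m$ and $U_m=d_m(\phi_m-1)$. Stop when the matrix bound fails or $|\phi_m-1|>1/4$. By Lemma 8(i), Lemma 7 applies with $A=1$ and
$$\alpha_m=(1-1/d_m)(1+\operatorname{tr}P_m^2/\phi_m)\le(1-1/d_m)(1+\|P_m\|)\le1+N/d_m^2 .$$
Hence whp $|U_m|\le CL$ up to and including the stopping time. Since $CL/d_m<1/4$, whp there is no early stop. ∎

We next use Mendelson's small-ball inequality [T, Proposition 5.1], in the following special case. Suppose $P(|u^\top z|\ge1/2)\ge q_0$ for all $u$ in a set $\mathcal E$, and let $\epsilon_i$ be independent signs. With probability at least $1-e^{-q_0^2\nu/8}$,
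$$\inf_{u\in\mathcal E}\Big(\sum_{i\le\nu}(u^\top z_i)^2\Big)^{1/2}\ge\frac{q_0\sqrt\nu}8-2E\sup_{u\in\mathcal E}\frac1{\sqrt\nu}\sum_{i\le\nu}\epsilon_iu^\top z_i.\tag{5}$$
By (A1) and the Paley–Zygmund inequality, some $q_0=q_0(\kappa)>0$ works for all unit vectors. Set
$$\nu=\lfloor N/4\rfloor,\qquad \delta_0=(q_0/32)^2,\qquad c_0=\delta_0/20,\qquad d_m=n-m+c_0N .$$

**Proposition 10.** Whp, for all $m\le n$,
$$\|P_m\|\le d_m^{-1}+Nd_m^{-2},\qquad|\mu+\operatorname{tr}P_m-1|\le CL/d_m.\tag{6}$$
For each fixed $J$ with $|J|\ge n-\nu$, whp
$$\|B_J\|\le C/N,\qquad|\mu+\operatorname{tr}B_J-1|\le C(L+n-|J|)/N.\tag{7}$$

*Proof.* Put $n'=\Psi(2s)$ and $\chi=2n'/n$. By (3) and $\Psi(2s)\ge\Psi(s)/2$, we have $n/2\le n'\le n-N/2$. Thus $1\le\chi\le2$. Define a second interpolation by
$$P'_m=\big(\chi B_m^{-1}+(n'-m)I\big)^{-1},\qquad\mu'=\mu/\chi\le1 .$$
Then $\mu'+\operatorname{tr}P_0'=\Psi(2s)/n'=1$. Apply Lemma 9 with the clock $n'-m$, up to $m_0=\lfloor n'-\delta_0\nu/4\rfloor$. Whp $P'=P'_{m_0}$ has trace at most $2$.

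Condition on such a $P'$. Apply (5) to the next $\nu$ observations and
$$\mathcal E=\{u:|u|=1,\ u^\top P'^{-1}u\le\delta_0\nu\}.$$
By Cauchy–Schwarz, the expected supremum in (5) is at most $\sqrt{2\delta_0\nu}$. Hence whp $\sum_i(u^\top z_i)^2\ge\delta_0\nu$ on $\mathcal E$. Unit vectors outside $\mathcal E$ have $u^\top P'^{-1}u>\delta_0\nu$. Therefore
$$\chi B_{m_0+\nu}^{-1}+(n'-m_0)I=P'^{-1}+\frac1{\mu'}\sum_{i=m_0+1}^{m_0+\nu}z_iz_i^\top\succeq\delta_0\nu I .$$
Now $n'-m_0\le\delta_0\nu/2$ and $m_0+\nu\le n-\nu$. So whp $B_m^{-1}\succeq c_0NI$ for all $m\ge n-\nu$.

For these $m$ we get $\|P_m\|\le1/d_m$. For smaller $m$ we have $n-m\ge N/4$, so $\|P_m\|\le1/(n-m)\le d_m^{-1}+Nd_m^{-2}$. Lemma 9 now gives (6). Finally, (7) follows from $B_m=(I+(n-m)B_m)P_m$ and exchangeability. ∎

Put $c_1=1/(4\kappa)$. If $Q\succeq0$ is independent of $z$, $\|Q\|\le C/N$ and $\mu+\operatorname{tr}Q\ge1/2$, then
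$$\mu+z^\top Qz\ge c_1\quad\text{whp}.\tag{8}$$
Indeed, either $\mu\ge1/4$, or $\operatorname{tr}Q\ge1/4$ and (A2) applies. This is the only use of (A2) in Theorem 1. Below, $\tilde W=\max(W,c_1)$.

## 4. The risk: proof of Theorem 1(a)

Let $\vartheta$ be the first time (6) fails for some member, capped at $n$. Whp $\vartheta=n$. In one-step calculations we condition on the past, drop the index $m$, and mark the next value by $+$. Subscripts $1,2$ denote two members, possibly equal.

**Step 1: the mixed trace.** Let $\tau_m=\operatorname{tr}(P_{1,m}P_{2,m})$ and $\theta=\operatorname{tr}(F_1F_2)/n$. By Cauchy–Schwarz, $0\le\theta\le1-N/n$. Put $\bar\tau_m=\theta/(n-\theta m)$. Then
$$\bar\tau_0=\tau_0,\qquad \bar\tau\le1/d,\qquad \bar\tau^+=\bar\tau+\bar\tau^2+O(d^{-3}).$$
Before $\vartheta$, (6) gives $0\le\tau\le1/d+CN/d^2$. Also
$$\tau^+-\tau=\operatorname{tr}P_2\Delta_1+\operatorname{tr}P_1\Delta_2+\operatorname{tr}\Delta_1\Delta_2 .$$
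Apply Lemma 8(i) with $A=dP_2$ and $A=dP_1$, and Lemma 8(ii). For $U=d^2(\tau-\bar\tau)$ we obtain
$$U^+=(1-1/d)^2(1+\tau+\bar\tau)\,U+O(L/d)+\eta,$$
with $\eta$ as in Lemma 7. The multiplier is at most $1+CN/d^2$. So whp, for all $m$,
$$|\tau_m-\bar\tau_m|\le CL^2d_m^{-2}\le Cd_m^{-3/2}.\tag{9}$$

**Step 2: interpolating the estimator.** The vector
$$P_m\Big(-ns\Gamma^{-1}\beta+\mu^{-1}\sum_{i\le m}z_i\varepsilon_i\Big)$$
runs from $h_0=-(I-F)\beta$ to $b-\beta$. By the Sherman–Morrison formula it obeys
$$h^+=h+Qh+Qz\,e/W,\qquad e=\varepsilon-z^\top(I+Q)h .$$
Define $h_m$ by this recursion with $\tilde W$ in place of $W$, frozen from time $\vartheta$ on. By (6) and (8), whp these modifications change nothing.

Put $\delta=h^+-h$, $v^2=\sigma^2+|h|^2$ and $\rho=E\varepsilon^2+h_1^\top h_2$. Before $\vartheta$ we have, conditionally,
$$\|e\|_{2r}\le Cv,\qquad E[ze]=-(I+Q)h,\qquad\|1/\tilde W-1\|_2\le Cd^{-1/2}.$$
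Hölder's inequality and (4) give, for every vector $u$,
$$\|u^\top\delta\|_r\le C|u|v/d,\qquad\|\delta\|_{2r}\le Cvd^{-1/2},\qquad|E\delta|\le Cvd^{-3/2}.$$
For the last bound, write $E\delta=-Q^2h+QE[ze(1/\tilde W-1)]$. Then test against unit vectors, using Hölder exponents $(4,4,2)$.

By (A1), $\|z^\top Q_1Q_2z/(\tilde W_1\tilde W_2)-\tau\|_2\le Cd^{-3/2}$. Also $Ee_1e_2=\rho+O(v_1v_2/d)$. Hence
$$E\delta_1^\top\delta_2=\tau\rho+O(v_1v_2d^{-3/2}).$$
Since $\rho^+-\rho=h_1^\top\delta_2+h_2^\top\delta_1+\delta_1^\top\delta_2$, we conclude that
$$E\rho^+=(1+\tau)\rho+O(v_1v_2d^{-3/2}),\qquad\|\rho^+-\rho\|_r\le Cv_1v_2/d.\tag{10}$$

**Step 3: moments.** Take the two members equal, and let $Y=(v^+/v)^2-1$. (If $v=0$, the process stays at zero.) By (10) and $\rho\le v^2$,
$$EY\le1/d+CNd^{-2}+Cd^{-3/2},\qquad\|Y\|_r\le C/d .$$
Use $(1+Y)^r\le1+rY+C(Y^2+|Y|^r)$ and iterate. For member $k$ this gives, unconditionally,
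$$\|v_m\|_{2r}^2\le Cv_0^2\,d_0/d_m\le C\Lambda_k^2N/d_m.\tag{11}$$

**Step 4: summation.** Let $\pi_m=1-\theta m/n$. Then $\pi_{m+1}=\pi_m(1-\bar\tau_m)$ and $\pi_{m+1}/\pi_n\le Cd_m/N$. Telescoping gives
$$\rho_n-\frac{\rho_0}{1-\theta}=\sum_{m<n}\frac{\pi_{m+1}}{\pi_n}\Big(\rho_{m+1}-\frac{\rho_m}{1-\bar\tau_m}\Big).$$
Let $\Omega_0$ be the whp event that $\vartheta=n$, no truncation occurs, and (9) holds for all pairs of members. On $\Omega_0$, each bracket equals the martingale difference $\rho_{m+1}-E[\rho_{m+1}\mid\text{past}]$ plus $O(v_1v_2d_m^{-3/2})$. By (2), (10) and (11),
$$\Big\|1_{\Omega_0}\Big(\rho_n-\frac{\rho_0}{1-\theta}\Big)\Big\|_r\le C\Lambda_1\Lambda_2\Big[\Big(\sum d_m^{-2}\Big)^{1/2}+\sum d_m^{-3/2}\Big]\le\frac{C\Lambda_1\Lambda_2}{\sqrt N}.\tag{12}$$
On $\Omega_0$ we have $R(w)=\sum_{k,l}w_kw_l\rho_n^{kl}$. The same weighted sum of the terms $\rho_0/(1-\theta)$ is $R_*(w)$. Minkowski's and Markov's inequalities prove (a). ∎

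## 5. GCV: proof of Theorem 1(b) and (c)

Let $E_i$ integrate out observation $i$. The next lemma uses the dyadic argument of [BKZ]; see [YL] for moment versions.

**Lemma 11.** Suppose $E_ig_i=0$, $\|g_i\|_r\le A$, and $\|g_i-E_jg_i\|_r\le A'$ for $j\ne i$. Then
$$\Big\|\frac1n\sum_ig_i\Big\|_r\le C(A/\sqrt n+\gamma_rA').$$

*Proof.* For $r=2$, use $Eg_ig_j=E(g_i-E_jg_i)(g_j-E_ig_j)$ for $i\ne j$.

For $r>2$, partition $[n]$ into nested dyadic blocks. Let $g_i^l$ integrate out all other observations in the level-$l$ block of $i$. The difference $g_i^l-g_i^{l+1}$ is a sum of at most $2^l$ martingale differences of norm at most $A'$. By (2), its norm is at most $C2^{l/2}A'$.

Within one level-$l$ block, these differences are independent and centered given the observations outside the block. Their sum therefore has norm at most $C2^lA'$. So each of the $O(\log n)$ levels contributes at most $CnA'$. The top-level variables are independent and centered, and contribute $C\sqrt nA$. ∎

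Write $\Lambda=\Lambda(w)$ and $-i=[n]\setminus\{i\}$.

**Step 1: truncation.** For $m\ge n-2$, whp $b_{[m]}-\beta=(I+(n-m)B_m)h_m$ has norm at most $2v_m$. By (11) and exchangeability, for $|J|\ge n-2$, whp $|b_{k,J}-\beta|$ is bounded by a function of the sample $J$ with $L^{2r}$ norm at most $C\Lambda_k$.

Let $\tilde b_{k,J}$ be the projection of $b_{k,J}$ onto the ball of radius $(nK)^{D+2}\Lambda_k$ about $\beta$. For large $D_1$, the exceptional events contribute negligibly to its moments. Thus, for $|J|\ge n-2$ and $j\notin J$,
$$\|\tilde b_{k,J}-\beta\|_{2r}\le C\Lambda_k,\qquad\|\tilde b_{k,J\cup j}-\tilde b_{k,J}\|_{2r}\le C\Lambda_k/\sqrt N.\tag{13}$$
To see the second bound, put $W_{k,J}(j)=\mu_k+z_j^\top B_{k,J}z_j$. Then
$$b_{k,J\cup j}-b_{k,J}=\frac{B_{k,J}z_j}{W_{k,J}(j)}\,(y_j-z_j^\top b_{k,J}).$$
The vector factor has norm at most $\sqrt{\|B_{k,J}\|/W_{k,J}(j)}\le CN^{-1/2}$ whp, by (7) and (8). The projection is 1-Lipschitz, so (13) follows.

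For $i\notin J$ define
$$e_{k,J}(i)=y_i-z_i^\top\tilde b_{k,J},\qquad f_J(i)=\sum_kw_k\frac{e_{k,J}(i)}{\tilde W_{k,J}(i)},\qquad\psi_i=\ell(y_i,f_{-i}(i)).$$
By (13), $\|\psi_i\|_r\le C\Lambda^2$.

**Step 2: stability.** Let $J=[n]\setminus\{i,j\}$. Write $f_{-i}(i)-f_J(i)=A_1+A_2$, where
$$A_1=\sum_kw_k\frac{z_i^\top(\tilde b_{k,J}-\tilde b_{k,-i})}{\tilde W_{k,-i}(i)},\qquad A_2=\sum_kw_ke_{k,J}(i)\,u_k,$$
$$u_k=\frac1{\tilde W_{k,-i}(i)}-\frac1{\tilde W_{k,J}(i)}.$$
Put $Y=a(y_i)+\sum_k|w_k||e_{k,J}(i)|$. It does not involve observation $j$, and $\|Y\|_{2r}\le C\Lambda$. Since $|f_J(i)|+|A_2|\le CY$,
$$|\psi_i-\ell(y_i,f_J(i))|\le C\big(Y|A_1|+A_1^2+Y|A_2|\big).$$
By (13), $\|A_1\|_{2r}\le C\Lambda/\sqrt N$. This controls the first two terms.

For the third, let $\mathcal G$ be the whp event that $\|B_{k,J}\|\le C/N$ and $W_{k,J}(j)\ge c_1$ for all $k$. It does not involve observation $i$. On $\mathcal G$, Sherman–Morrison gives
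$$0\le u_k\le C(z_i^\top B_{k,J}z_j)^2/\tilde W_{k,J}(i).$$
Integrate over observation $j$ first, and use $|B_{k,J}z_i|^2\le\|B_{k,J}\|\tilde W_{k,J}(i)$. This gives $(E_j1_{\mathcal G}u_k^r)^{1/r}\le C/N$ for every value of $z_i$. Hence $\|1_{\mathcal G}YA_2\|_r\le C\Lambda^2/N$.

Off $\mathcal G$, integrate over observation $i$ first:
$$\|1_{\mathcal G^c}YA_2\|_r\le C(nK)^{2D+4}\Lambda^2P(\mathcal G^c)^{1/r}\le C\Lambda^2/N .$$
So $\psi_i$ is within $C\Lambda^2/\sqrt N$ in $L^r$ of a variable that does not involve observation $j$. Lemma 11 yields
$$\Big\|\frac1n\sum_i(\psi_i-E_i\psi_i)\Big\|_r\le C\gamma_r\Lambda^2/\sqrt N.\tag{14}$$

**Step 3: the denominators.** Put $\tilde e_k=(I-H_k)\mathbf y/\mu_k$ and $\omega_k=G_k/\mu_k$. The exact leave-one-out identities are
$$\tilde e_{k,i}=\frac{y_i-z_i^\top b_{k,-i}}{W_{k,-i}(i)},\qquad\omega_k=\frac1n\sum_i\frac1{W_{k,-i}(i)} .$$
By (8), whp $\omega_k\le1/c_1$.

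For a lower bound, let $J$ omit $\nu$ cyclically consecutive indices. For $i\notin J$ we have $W_{k,-i}(i)\le W_{k,J}(i)$. The latter variables are conditionally i.i.d., and whp their conditional mean is at most $C$, by (7). By Markov's and Hoeffding's inequalities, whp at least a quarter of them are at most $2C$. Averaging over the $n$ blocks gives $\omega_k\ge c$ whp.

Let $\Omega\subset\Omega_0$ be the event on which, for all $k$ and $i$:

- (7) holds and $\tilde b_{k,J}=b_{k,J}$ for every $|J|\ge n-1$;
- $W_{k,-i}(i)\ge c_1$ and $\omega_k\ge c$.

Step 1 and Markov's inequality give $P(\Omega^c)\le(nK)^{-D}$. The event does not depend on the weights. By (A1) and (7),
$$\|1_\Omega(\omega_k-1)\|_r\le C/\sqrt N.\tag{15}$$

**Step 4: bias.** Put $\tilde b_J=\sum_kw_k\tilde b_{k,J}$ and $V_J=\sum_k|w_k|(\sigma+|\tilde b_{k,J}-\beta|)$. When (7) holds, $E_i(1/\tilde W_{k,-i}(i)-1)^2\le C/N$. So on $\Omega$, Hölder's inequality gives
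$$|E_i\psi_i-\mathcal T(\tilde b_{-i})|\le CV_{-i}^2/\sqrt N,$$
$$|\mathcal T(\tilde b_{-i})-T(w)|\le C(V_{-i}+V_{[n]})\,|\tilde b_{-i}-\tilde b_{[n]}|.$$
On $\Omega$ we also have $f_{-i}(i)=\sum_kw_k\tilde e_{k,i}$. Combining these facts with (13) and (14),
$$\Big\|1_\Omega\Big(\frac1n\sum_i\ell\Big(y_i,\sum_kw_k\tilde e_{k,i}\Big)-T(w)\Big)\Big\|_r\le C\gamma_r\Lambda^2/\sqrt N.\tag{16}$$

**Step 5: conclusion.** Write $|u|_n=|u|/\sqrt n$. Apply (12) and (16) to a single member with squared loss. On $\Omega$ this gives $|\tilde e_k|_n^2\le C\Lambda_k^2(1+\Xi_k)$, where $\Xi_k\ge0$ and $\|\Xi_k\|_r\le\gamma_r/\sqrt N$. By (2), the vector $\mathbf a=(a(y_i))_i$ similarly satisfies $|\mathbf a|_n^2\le C\Lambda^2(1+\Xi_0)$.

Since $\hat e_k=\tilde e_k/\omega_k$, on $\Omega$ the average in (16) differs from $\hat T(w)$ by at most
$$C\Big(|\mathbf a|_n+\sum_l|w_l||\tilde e_l|_n\Big)\sum_k|w_k|\,|\omega_k-1|\,|\tilde e_k|_n .$$
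Because $\omega_k$ is bounded on $\Omega$,
$$|\omega_k-1|\sqrt{(1+\Xi_k)(1+\Xi_l)}\le|\omega_k-1|+C(\Xi_k+\Xi_l).$$
By (15), the difference has $L^r$ norm at most $C\gamma_r\Lambda^2/\sqrt N$ on $\Omega$. Markov's inequality proves (b).

For (c), note that $\hat e^{\rm pool}=\sum_kw_k'\tilde e_k/\bar\omega$, where $\bar\omega=\sum_kw_k'\omega_k$. This convex combination lies in $[c,C]$ on $\Omega$ and satisfies (15). Repeat the argument with weights $w'$ and with $\bar\omega$ in place of $\omega_k$. ∎

## 6. Remaining proofs

### Theorem 2

Let $\mathbf y=Z\beta+\varsigma g$, with $g$ standard Gaussian and $\beta\sim\mathcal N(0,A^2I)$. Let $\varsigma^2\in\{1,1+\delta\}$, where $\delta=1/(2\sqrt N)$. Reveal $\eta=(Z^\top Z)^{-1}Z^\top g$ to the estimator as well. Then $R=\varsigma^2(1+|\eta|^2)$.

The observations are equivalent to $(Z,\eta,\beta+\varsigma\eta)$ together with an independent residual distributed as $\mathcal N(0,\varsigma^2I_N)$. The total variation distance between the two laws of the first part tends to zero as $A\to\infty$. For the residual, the Kullback–Leibler divergence is $\frac N2(\delta-\log(1+\delta))\le1/16$. By Pinsker's inequality, the overall distance is at most $1/4$ for large $A$.

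If $|\tilde R/R-1|<\delta/3$, then $\tilde R/(1+|\eta|^2)$ determines $\varsigma$. This must fail with probability at least $3/8$ for one value of $\varsigma$. Hence it fails with probability at least $1/3$ for some fixed $\beta$. ∎

### Proposition 3

(A1) is the standard moment inequality for quadratic forms [BS, Lemma B.26].

For (A2), normalize $\|A\|=1$. The third-moment bound gives $u_0>0$ such that each coordinate's characteristic function satisfies $|\varphi_j(u)|\le e^{-u^2/4}$ for $|u|\le2u_0$. Hence $|\varphi_j|\le e^{-\psi^2/4}$ everywhere, where $\psi(u)=\min(|u|,2u_0-|u|)_+$.

For a standard Gaussian vector $g$, put $Y^2=\sum_j\psi((A^{1/2}g)_j)^2$ with $Y\ge0$. Then $Y$ is a 1-Lipschitz function of $g$. Since $A_{jj}\le1$, we have $EY^2\ge c\operatorname{tr}A$. Gaussian concentration gives
$$Ee^{-z^\top Az/2}=E\prod_j\varphi_j((A^{1/2}g)_j)\le Ee^{-Y^2/4}\le Ce^{-c'\operatorname{tr}A}.$$
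Markov's inequality gives (A2). ∎

### Corollary 4

Let $\lambda>0$, and choose $\bar s$ with $E\Psi_k(\bar s)=n$. By eigenvalue interlacing, changing one variable changes $\Psi_k(\bar s)$ by at most $2$. McDiarmid's inequality gives $\max_k|\Psi_k(\bar s)-n|\le t\sqrt m$ with the stated probability. Then (3) gives
$$|s_k-\bar s|/\max(s_k,\bar s)\le t\sqrt m/N .$$
Since $w_k'\propto1/s_k$, the claim follows. For $\lambda=0$, take limits.

For i.i.d. sketches and CountSketch, the independent variables are the rows of $S$. For subsampling and randomized transforms, they are the random signs and $p$ uniform keys, whose $q$ smallest values select the columns.

The last assertion follows from Theorem 1(c) and the bound
$$|T(w')-T(w)|\le C\max_k|w_k'/w_k-1|\,\max_k(\sigma+|b_k-\beta|)^2 .$$
For fixed $K$, the last factor is $O_P(\Lambda^2)$ by Theorem 1(a). ∎

### Corollary 5

Write $\zeta$ for a variable penalty.

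*Positive penalties.* Here (1) gives $\mu_k\ge c$ and $N\ge cn$. Since $r>2$, Theorem 1(b) and Borel–Cantelli give almost sure consistency. This holds simultaneously for all finite ensembles with rational positive penalties and rational signed weights. By (7) and (15), also $\omega_k\to1$ and $\mu_k+\operatorname{tr}B_{k,n}\to1$.

*Negative $\lambda$.* Take a thin annulus about $|\zeta|=|\lambda|$ that eventually stays away from the spectrum of each $-Z\Gamma_kZ^\top/n$. On it, the following functions are analytic and uniformly bounded: $b_k$, $(I-H_k)\mathbf y/\sqrt n$, $G_k$, and
$$\chi_k(\zeta)=1+\operatorname{tr}\big[\Gamma_k(\Gamma_k^{1/2}Z^\top Z\Gamma_k^{1/2}+n\zeta)^{-1}\big].$$
At positive rational points, $\chi_kG_k=(\mu_k+\operatorname{tr}B_{k,n})\omega_k\to1$. By Vitali's theorem, $|G_k|\ge c$ eventually on a thinner annulus. So $\hat e_k/\sqrt n$ is also analytic and bounded there.

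In the Bergman space of that annulus, the reproducing kernels at positive rational points span a dense subspace, by the identity theorem. So for each $\epsilon>0$ there are finitely many such points $\zeta_j$ and coefficients $c_j$ with
$$\Big|f(\lambda)-\sum_jc_jf(\zeta_j)\Big|\le\epsilon\sup|f|$$
for all bounded analytic $f$. For functions that are real on the real axis, we may take the $c_j$ real and rational. Testing $f=1$, we may also arrange $\sum_jc_j=1$.

Apply this to linear functionals of $b_k$ and $\hat e_k/\sqrt n$. Both vectors are then within $C\epsilon$ of those of one fixed signed ensemble with positive penalties. Hence $\limsup|\hat T-T|\le C\epsilon$.

*Zero $\lambda$.* It suffices to show $N\ge cn$. Fix a member. Let $g>0$ be an eventual lower bound for its nonzero eigenvalues, and let $\delta>0$ be small. If $\operatorname{rank}\Gamma\le(1-\delta)n$, use (1); in this case $G(0)\ge\delta$.

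Otherwise, apply (A2) successively to the projections onto $\operatorname{range}\Gamma\cap\{z_1,\dots,z_m\}^\perp$. This shows that eventually $\operatorname{rank}(Z\Gamma Z^\top)\ge(1-2\delta)n$. At $\zeta=\delta g$ we get $G\le3\delta$, hence $\mu\le4\delta$ and $s\ge g/4$. Thus $\Phi(u)=\operatorname{tr}\Gamma(\Gamma+u)^{-1}$ satisfies $\Phi(g/4)\ge(1-4\delta)n$. For small $\delta$,
$$\Phi(g/8)\ge\frac{\|\Gamma\|+g/4}{\|\Gamma\|+g/8}\,\Phi(g/4)>n .$$
So $s(0)\ge g/8$, and (1) gives $n-\operatorname{tr}F^2\ge cn$. In this case $\operatorname{rank}\Gamma\ge(1+c)n$, so the same rank argument gives $G(0)=0$. By concavity, $G'(0)\ge G(1)\ge c$.

*Pooling.* The norms $|\hat e_k|_n$ are bounded, so it suffices to show $G_k/G_l\to1$. For $\lambda\ne0$ this follows from $|G_k|\ge c$ and the hypothesis, extended by Vitali's theorem if $\lambda<0$. For $\lambda=0$, Vitali's theorem on a disc gives $G_k(0)-G_l(0)\to0$ and $G_k'(0)-G_l'(0)\to0$. So eventually all members fall in the same one of the two cases above, and the limiting ratios tend to $1$. ∎

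### Corollary 6

Cover the range by intervals $[\lambda,2\lambda]$. The quantities $s_k$, $\mu_k$ and $N$ are nondecreasing in the penalty. So on each interval $s_k$ at most doubles, and $N$ and $\Lambda$ change by bounded factors.

The function $f=\hat R-R$ extends analytically to the disc $|\zeta-3\lambda/2|\le\lambda$. There, for $u\ge0$, both $|u+\zeta|^{-1}$ and $\operatorname{Re}(u+\zeta)^{-1}$ are comparable to $(u+\lambda)^{-1}$. Spectral calculus, the resolvent identity and $\|B_nZ^\top\|^2\le\mu\|B_n\|$ give
$$|\hat e_k(\zeta)|\le C|\hat e_k(\lambda)|,\qquad|b_k(\zeta)-b_k(\lambda)|\le C\omega_k\sqrt{\mu_k\|B_{k,n}\|}\,|\hat e_k(\lambda)| .$$
By Section 5 and Markov's inequality, $|f|\le(nK)^C\Lambda^2$ on the disc, outside an event of probability $C(nK)^{-D}$.

For a function analytic on this disc, interpolation at $m$ Chebyshev nodes of $[\lambda,2\lambda]$ has error at most $Ce^{-cm}\sup|f|$. Its Lebesgue constant is $O(\log m)$ [Tr, Theorems 8.2 and 15.2]. Take $m=\lceil CL\rceil$ and apply Theorem 1(b) at each node. ∎
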